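\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{A short proof of stability in the Erd\H{o}s--Gallai Theorem on cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(n,k,a)=\binom{k-a}{2}+a(n-k+a)$ and $t=\lfloor (k-1)/2\rfloor$. For $n\ge k\ge 9$, F\"uredi, Kostochka, Luo and Verstra\"ete described the $2$-connected $n$-vertex graphs that have more than $\max\{h(n,k,3),h(n,k,t-1)\}$ edges and no cycle of length $k$ or more.

We give a short proof of their theorem in full, including the exceptional families for even $k$ and for $k=10$. The main step shows that, unless the graph has a large clique, some longest cycle misses a vertex of a smallest dense subgraph. The structure of the graph is then read off from that cycle. The only result used without proof is Menger's Theorem.
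\end{abstract}

\section{Introduction}

How many edges can a graph have if all of its cycles are short? Write $e(G)$ for the number of edges of a graph $G$ and $c(G)$ for the maximum length of a cycle in $G$. The classical answer dates from 1959.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]
For $k\ge 3$, every $n$-vertex graph $G$ with $c(G)<k$ satisfies $e(G)\le \frac12(k-1)(n-1)$.
\end{thm}

Equality is attained by gluing copies of $K_{k-1}$ at cut vertices, and $2$-connected graphs obey a better bound. For $n\ge k>2a$, construct $H_{n,k,a}$ from a clique on $k-a$ vertices by adding $n-k+a$ new vertices, all joined to the same $a$ vertices of the clique. Then $c(H_{n,k,a})<k$, and the number of edges is
\[
h(n,k,a):=\binom{k-a}{2}+a(n-k+a).
\]
We use this formula as the definition of $h$ also when $n<k$. It is convex in $a$, and it is linear in $n$ with slope $a$.

\begin{thm}[Kopylov~\cite{Kop}]\label{thm:kop}
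If $G$ is a $2$-connected graph with $n\ge k\ge5$ vertices and $c(G)<k$, then $e(G)\le\max\{h(n,k,2),h(n,k,\lfloor\frac{k-1}{2}\rfloor)\}$.
\end{thm}

\section{Main results}

From now on $k\ge 9$, and we write
\[
k=2t+1+\sigma,\qquad t\ge4,\quad \sigma\in\{0,1\}.
\]

\subsection{Previous results}

A stability version of Theorem~\ref{thm:kop} was proved by F\"uredi, Kostochka and Verstra\"ete~\cite{FKV} for $n\ge 3t$. F\"uredi, Kostochka, Luo and Verstra\"ete~\cite{FKLV} completed it for all $n\ge k$. Their proof runs through both papers. It contracts edges one at a time, analyzes the final graph with several hamiltonicity theorems, and then follows five families of dense subgraphs back through the contractions.

Two other approaches have appeared. Ma and Ning~\cite{MN} proved a generalization involving the minimum degree, stated for $c(G)\ge10$, by means of closures, edge switching and a stability version of a theorem of Bondy. Ma and Yuan~\cite{MY} obtained alternative proofs and a version for cliques. They classify, in four types with several subtypes, the configurations spanned by a longest path whose ends lie in a core of the graph.

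We give a direct proof of the theorem of~\cite{FKLV} that needs no contractions, hamiltonicity theorems or classification of paths. It treats all $n\ge k$ and both parities of $k$ together.

\subsection{The essence of the main result}

A \emph{star} is a tree with at most one vertex of degree greater than $1$. In its simplest form the theorem reads as follows.

\begin{thm}[\cite{FKLV}]\label{thm:short}
Suppose that $G$ is $2$-connected, has $n\ge k$ vertices, and satisfies
\begin{equation}\label{eq:hyp}
c(G)<k\qquad\text{and}\qquad e(G)>\max\{h(n,k,3),\,h(n,k,t-1)\}.
\end{equation}
Then $G\subseteq H_{n,k,2}$, or $k$ is odd and $G\subseteq H_{n,k,t}$, or $k$ is even and deleting at most $t$ vertices from $G$ leaves a forest of stars.
\end{thm}

\subsection{A more detailed form of the main result}

Given $A\subseteq V(G)$, call a component of $G-A$ \emph{tame} if it is a star and, when it has at least three vertices, its leaves have degree $2$ in $G$ and a common neighbor in $A$. The exceptional $n$-vertex graphs fall into four classes.

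The class $\cG_1(n,k)$ consists of $H_{n,k,t}$ and $H_{n,k,2}$. A graph $G$ in $\cG_2(n,k)$ or $\cG_3(n,k)$ has a vertex partition $A\cup B\cup J$ in which $A$ is a clique of size $t$, $B$ is independent, and all edges between $A$ and $B$ are present. In addition:
\begin{itemize}
\item for $\cG_2(n,k)$, there are $a\in A$ and $b\in B$ such that every vertex of $J$ has neighborhood $\{a,b\}$;
\item for $\cG_3(n,k)$, the set $J$ is the union of two or more tame components of $G-A$, each with at least two vertices, and exactly two vertices of $A$ have neighbors in $J$.
\end{itemize}
Finally, $\cG_4(n,10)$ consists of the graphs $G$ having a triangle $A$ such that all components of $G-A$ are tame. Put
\[
\cG(n,k)=\begin{cases}
\cG_1(n,k)&\text{for odd $k$},\\
\cG_1(n,k)\cup\cG_2(n,k)\cup\cG_3(n,k)&\text{for even $k\ne10$},\\
\cG_1(n,k)\cup\cG_2(n,k)\cup\cG_3(n,k)\cup\cG_4(n,10)&\text{for $k=10$}.
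\end{cases}
\]

\begin{thm}[Main Theorem of~\cite{FKLV}]\label{thm:main}
Let $n\ge k\ge9$. Every $2$-connected $n$-vertex graph satisfying~\eqref{eq:hyp} is a subgraph of a member of $\cG(n,k)$.
\end{thm}

Theorem~\ref{thm:short} follows at once, by deleting $A$, or the $t$ dominating vertices of $H_{n,k,t}$.

\section{The proof idea}

We write $|F|$ for the number of vertices of $F$, and $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. On an oriented path or cycle, $v^-$ and $v^+$ are the predecessor and the successor of $v$, and $X^-=\{v^-:v\in X\}$. The subpath of a path $P$ from $u$ to $v$, in either direction, is $uPv$. For a vertex set $U$, a \emph{$U$-ear} is a path with two distinct ends in $U$ and with at least one inner vertex, no inner vertex being in $U$.

\subsection{Gears}

Let $C$ be a longest cycle of $G$, and let $W$ be a component of $G-V(C)$ whose vertices all have the same set $A=\{a_1,\dots,a_q\}$ of neighbors on $C$. We list $A$ in cyclic order, with indices modulo $q$. The \emph{segment} $S_i$ is the part of $C$ strictly between $a_i$ and $a_{i+1}$. We call $(C,A,W)$ a \emph{gear} if one of the following holds:
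\begin{itemize}
\item[(G1)] $|W|=1$, $q=t$, and every segment has one vertex, except that when $k$ is even one segment may have two;
\item[(G2)] $k=10$, $|W|=2$, $q=3$, and every segment has two vertices.
\end{itemize}

\subsection{Proof idea}

Lemma~\ref{lem:gear} shows that a gear forces the conclusion of Theorem~\ref{thm:main}, with no assumption on the degrees or on the number of edges. To find a gear, we first dispose of graphs with a large clique. We then take a smallest subgraph $H$ with $|H|\ge k-t$ and $e(H)>h(|H|,k,t-1)$. Minimality gives $\delta(H)\ge t$, and it also gives the key fact:
\[
\text{\emph{the vertices of degree $t$ in $H$ induce a forest.}}
\]
We use this fact twice. First, we rotate a longest path with both ends in $H$ until one end has at most one neighbor among the possible ends. A count along this path produces a longest cycle that misses a vertex of $H$. Second, a longest path from that cycle to the missed part of $H$ yields a clique of vertices of degree $t$. This clique has at most two vertices, and it is the $W$ of a gear.

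Several ingredients are borrowed. Saturation, cores and the treatment of large cliques are due to Kopylov~\cite{Kop}, and are used in~\cite{FKLV} as well. Rotations go back to P\'osa~\cite{Posa}, and Ma and Yuan~\cite{MY} applied them to longest paths with ends in a subgraph of minimum degree at least $t$. Ma and Ning~\cite{MN} also split the problem according to what lies outside a longest cycle. Our second step follows the classical argument for Dirac's Theorem~\cite{Dirac}. When $G$ itself has minimum degree at least $t$, the near-extremal cases of that theorem were determined by Voss~\cite{Voss} (see also~\cite{NY,Zhu}), and the two kinds of gear appear in the proof in~\cite{Zhu}. Gears take over the role of the dense subgraphs of~\cite{FKV}. What appears to be new is the use of the forest, the count in Claim~\ref{cl:miss}, and the observation that a gear alone suffices.

\section{Tools}

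Throughout this section $G$ is $2$-connected.

\subsection{Classical theorems}

A $U$--$Z$ path meets $U$ only in its first vertex and $Z$ only in its last; it may be a single vertex. We need Menger's Theorem in its augmenting form (see~\cite[Section~3.3]{Diestel}).

\begin{thm}[Menger]\label{thm:menger}
Let $U,Z\subseteq V(G)$ have at least two vertices each, and let some $U$--$Z$ path go from $w$ to $u$. Then there are two disjoint $U$--$Z$ paths such that $w$ is one of their ends in $U$ and $u$ is one of their ends in $Z$.
\end{thm}

In particular, for $|U|\ge2$,
\begin{equation}\label{eq:ear}
\text{each component $D$ of $G-U$ carries a $U$-ear with at least $\min\{|D|,2\}$ inner vertices.}
\end{equation}

\subsection{Claims on long paths}

The next three lemmas are forms of arguments of Dirac, P\'osa and Kopylov. We include the proofs, since we need to know which vertices the resulting cycles contain.

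\begin{lem}\label{lem:ear}
Let $|U|\ge2$, and let $Q$ be a path from $w\in U$ to $z\notin U$ that meets $U$ only in $w$. Then some $U$-ear with end $w$ contains $z$ and all neighbors of $z$ on $Q$.
\end{lem}

\begin{proof}
Let $u$ be the first neighbor of $z$ on $Q$, and let $Z=V(uQz)$. By Theorem~\ref{thm:menger} there are two disjoint $U$--$Z$ paths, with $w$ among their ends in $U$ and with ends $u,u'$ in $Z$. Let $u''$ be the last neighbor of $z$ strictly before $u'$ on $Q$. Join the two paths by $uQu''zQu'$.
\end{proof}

\begin{lem}\label{lem:posa}
Let $P$ be a path from $x$ to $y$ with $|P|>c(G)$. Let $X$ and $Y$ be nonempty sets of neighbors on $P$ of $x$ and of $y$, respectively. Let $x^*$ be the last vertex of $X$, and call the components of the path $xPx^*$ with $X$ deleted the \emph{gaps}. Then
\begin{itemize}
\item[(a)] $X^-$ and $Y\cup\{y\}$ are disjoint;
\item[(b)] some cycle contains $X\cup Y\cup\{y\}$ and all gaps except at most one;
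\item[(c)] this cycle misses at most one vertex of $X^-$, and hence $c(G)\ge|X|+|Y|$.
\end{itemize}
\end{lem}

\begin{proof}
If $v\in X^-\cap Y$, then the cycle $xPvyPv^+x$ has $|P|$ vertices. This proves (a).

For (b), suppose first that some $u\in Y$ strictly precedes some $v\in X$. Choose them as close together as possible and take the cycle $xPuyPvx$. Otherwise $Y$ lies on $x^*Py$. By Lemma~\ref{lem:ear} with $U=V(xPx^*)$, there is a $U$-ear from $x^*$ to some $u$ that contains $Y\cup\{y\}$. Let $v$ be the first vertex of $X$ after $u$, and close the ear by $uPxvPx^*$. In both cases the only vertices of $xPx^*$ left out are those strictly between $u$ and $v$, and they lie in one gap.

Every vertex of $X^-$ is in $X$ or is the last vertex of a gap, so (c) follows from (a) and (b).
\end{proof}

Call $G$ \emph{saturated} if $c(G)<k$ and any two nonadjacent vertices are joined by a path with at least $k$ vertices.

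\begin{lem}\label{lem:kop}
Let $G$ be saturated, and let $F,F'$ be subgraphs with $\delta(F)+\delta(F')\ge k$. Then any two distinct vertices, one in $F$ and the other in $F'$, are adjacent.
\end{lem}

\begin{proof}
Otherwise a longest path with one end $x$ in $F$ and the other end $y$ in $F'$ has at least $k$ vertices. It contains $N_F(x)$ and $N_{F'}(y)$, so Lemma~\ref{lem:posa}(c) gives $c(G)\ge k$.
\end{proof}

\subsection{A property of graphs with a gear}

\begin{lem}\label{lem:gear}
If $G$ has $n\ge k$ vertices and contains a gear, then $G$ is a subgraph of a member of $\cG(n,k)$.
\end{lem}

\begin{proof}
Let $(C,A,W)$ be a gear and put $r=|W|$. Note that $W$ is a component of $G-A$. Hence replacing a segment by another path of the same size between the same two vertices of $A$, avoiding $W$ and the rest of $C$, gives another gear.

Consider an $A$-ear from $a_i$ to $a_j$ with $p$ inner vertices, none of them in $W$. We claim that
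\begin{align}
p+r&\le|S_i|+|S_j|&&\text{if the ear meets no segment other than $S_i,S_j$},\label{eq:fwd}\\
p+r&\le|S_{i-1}|+|S_{j-1}|&&\text{if the ear meets no segment other than $S_{i-1},S_{j-1}$}.\label{eq:bwd}
\end{align}
Indeed, delete $S_i$ and $S_j$ from $C$, join $a_i$ to $a_j$ by the ear, and join $a_{i+1}$ to $a_{j+1}$ through all of $W$. The result is a cycle, and it is no longer than $C$. This proves~\eqref{eq:fwd}, and reversing $C$ gives~\eqref{eq:bwd}.

\medskip
\emph{Step 1: No component of $G-A$ contains two segments.}
Otherwise some path with no inner vertex on $C$ joins two segments $S_i$ and $S_j$. Extend it along these segments to an ear from $a_i$ to $a_j$, and also to an ear from $a_{i+1}$ to $a_{j+1}$. The numbers of inner vertices of these ears add up to at least $|S_i|+|S_j|+2$. Adding~\eqref{eq:fwd} for the first and~\eqref{eq:bwd} for the second gives $|S_i|+|S_j|\ge2r+2$. This is false in both (G1) and (G2).

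\medskip
\emph{Step 2: If a component $K$ of $G-A$ properly contains a segment $S_i$, then $|S_i|=2$ and $K$ is tame.}
Let $D$ be a component of $K-S_i$. By Step~1 it is a component of $G-V(C)$. Since $C$ is longest, $N(D)$ contains no two consecutive vertices of $C$. So $D$ has exactly one neighbor $b$ in $S_i$, and by symmetry we may assume $b=a_i^+$. There is at least one other vertex in $N(D)$, and any such vertex is some $a_j\ne a_i$.

Suppose $a_j\ne a_{i+1}$. Apply~\eqref{eq:bwd} to an ear from $a_{i+1}$ through all of $S_i$ and then through $D$ to $a_j$. This gives $|S_{j-1}|>r$, so $r=1$ and $S_{j-1}$ is the only segment with two vertices. Then $|S_i|=|S_j|=1$, and an ear from $a_i$ through $b$ and $D$ to $a_j$ violates~\eqref{eq:fwd}.

Thus $N(D)=\{b,a_{i+1}\}$. These two vertices are not consecutive on $C$, so $S_i=bb'$ has two vertices. By~\eqref{eq:ear} and the maximality of $C$, the component $D$ is a single vertex $d$. Now replace $b'$ by $d$ on $C$. Applied to the new gear and to the component of $K-\{b,d\}$ containing $b'$, what we just proved shows that $N(b')=\{b,a_{i+1}\}$. So every component of $K-S_i$ is attached to $b$, and is therefore a single vertex with neighborhood $\{b,a_{i+1}\}$. Hence $K$ is tame.

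\medskip
\emph{Step 3: Let $K\ne W$ be a component of $G-A$ with $|K|\ge2$ that contains no segment. Then every $A$-ear through $K$ with at least two inner vertices joins $a_l$ to $a_{l+1}$ for some $l$ with $|S_l|=2$, and $K$ is tame.}
In case (G2) the first assertion holds because $q=3$. In case (G1), let the ear join $a_i$ to $a_j$. By~\eqref{eq:fwd} and~\eqref{eq:bwd} there is a segment $S_l$ with two vertices, and both $l$ and $l+1$ lie in $\{i,j\}$, as asserted. Such an ear exists by~\eqref{eq:ear}, and it has exactly two inner vertices since $C$ is longest. Substituting them for $S_l$ gives a gear in which $K$ contains a segment. By Step~2, $K$ is tame.

\medskip
So all components of $G-A$ are tame. In case (G2), adding the missing edges inside $A$ gives a member of $\cG_4(n,10)$.

In case (G1), if all segments are single vertices, then $G-A$ has no edges by Steps~2 and~3, and $G\subseteq H_{n,k,t}$. Otherwise $k$ is even. Say $|S_1|=2$, and let $K_1$ be the component of $G-A$ containing $S_1$. If all other components are single vertices, then $G$ is contained in $H_{n,k,t}$ when $|K_1|=2$, and in a member of $\cG_2(n,k)$ when $|K_1|\ge3$.

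Finally, let $K$ be any other component with at least two vertices. It contains no segment by Step~2, so it carries an ear $a_1uu'a_2$ by Step~3. A third vertex of $N(K)$ would be an end of an ear through $K$ with at least two inner vertices, contrary to Step~3. Hence $N(K)=\{a_1,a_2\}$. Substituting $uu'$ for $S_1$ exchanges the roles of $K$ and $K_1$, so also $N(K_1)=\{a_1,a_2\}$. Thus $G$ is contained in a member of $\cG_3(n,k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ satisfy the hypotheses. By adding edges for as long as $c(G)<k$, we may assume that $G$ is saturated.

The \emph{$a$-core} of $G$ is its largest subgraph of minimum degree greater than $a$; it may be empty. If it has at most $k-a$ vertices, then every subgraph with more than $k-a$ vertices has a vertex of degree at most $a$. Deleting such vertices one at a time shows that in this case
\begin{equation}\label{eq:core}
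e(F)\le h(|F|,k,a)\qquad\text{for all $F\subseteq G$ with $|F|\ge k-a$.}
\end{equation}

Let $K$ be a largest clique of $G$. An ear of a $(k-1)$-clique would give a cycle of length at least $k$, so $|K|\le k-2$ by~\eqref{eq:ear}.

\subsection{The case $|K|>k-t$}

Write $|K|=k-a$, where $2\le a\le t-1$. By Lemma~\ref{lem:kop}, a vertex of the $a$-core outside $K$ would be adjacent to all of $K$. So the $a$-core lies in $K$, and~\eqref{eq:core} gives $e(G)\le h(n,k,a)$. By~\eqref{eq:hyp} and convexity, $a=2$.

By~\eqref{eq:ear}, the components of $G-K$ are single vertices, since otherwise $c(G)\ge k$. There are at least two of them. Suppose that one is adjacent to both ends of an edge $f$ of $K$, and another to both ends of an edge $f'\ne f$ of $K$. Then a hamiltonian cycle of $K$ through $f$ and $f'$ extends to a cycle of length $k$, which is impossible. So all vertices outside $K$ have the same two neighbors, and $G=H_{n,k,2}$.

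\subsection{The case $|K|\le k-t$}

By Lemma~\ref{lem:gear} it suffices to find a gear. Since $2(t+1)\ge k$, the $t$-core is empty or a clique by Lemma~\ref{lem:kop}. Hence~\eqref{eq:core} holds with $a=t$. We also use the identity
\begin{equation}\label{eq:diff}
h(m,k,t)-h(m,k,t-1)=m-t-3-2\sigma.
\end{equation}
Let $H$ be an induced subgraph of $G$ with as few vertices as possible subject to
\[
|H|\ge k-t\qquad\text{and}\qquad e(H)>h(|H|,k,t-1).
\]
It exists because $G$ itself qualifies.

\begin{claim}\label{cl:H}
{\rm (a)} $|H|\ge t+4+2\sigma$, and $H$ is not complete. {\rm (b)} $\delta(H)\ge t$. {\rm (c)} The vertices of degree $t$ in $H$ induce a forest.
\end{claim}

\begin{proof}
The bound in (a) follows from~\eqref{eq:core} and~\eqref{eq:diff}. It gives $|H|>k-t\ge|K|$, so $H$ is not complete. A vertex of degree at most $t-1$ could be deleted from $H$, contrary to minimality. This proves (b).

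Suppose that $Z$ is a cycle of vertices of degree $t$ in $H$. Deleting $V(Z)$ removes at most $(t-1)|Z|$ edges, so minimality forces $s:=|H|-(k-t)<|Z|$. Delete instead $s$ consecutive vertices of $Z$. This removes at most $(t-1)s+1$ edges. What remains has $k-t$ vertices and at least $h(k-t,k,t-1)=\binom{k-t}{2}+2+\sigma$ edges, which is impossible.
\end{proof}

\begin{claim}\label{cl:miss}
Some longest cycle of $G$ misses a vertex of $H$.
\end{claim}

\begin{proof}
Suppose that every longest cycle contains $V(H)$. Then $t+4+2\sigma\le|H|\le 2t+\sigma$, so
\begin{equation}\label{eq:t}
t\ge4+\sigma.
\end{equation}

Call a path of $G$ \emph{optimal} if it is longest among the paths with both ends in $H$. As $H$ is not complete and $G$ is saturated, an optimal path has at least $k$ vertices. It contains all neighbors in $H$ of its two ends. Among the ends of optimal paths choose $y$ with $d_H(y)$ largest, and let $R$ be the set of the other ends of the optimal paths ending at $y$. For $x\in R$, Lemma~\ref{lem:posa}(c) gives
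\[
2t\le 2d_H(x)\le d_H(x)+d_H(y)\le 2t+1,
\]
so $d_H(x)=t$. By Claim~\ref{cl:H}(c), we can choose $x\in R$ with at most one neighbor in $R$. Let $P$ be an optimal path from $x$ to $y$, and put $X=N_H(x)$ and $Y=N_H(y)$.

If $v\in X\cap X^-$, then $vPxv^+Py$ is optimal, so $v$ is a neighbor of $x$ in $R$. Hence $|X\cap X^-|\le1$, and the set
\[
I=X^-\setminus(X\cup\{x\})
\]
has at least $t-2$ elements. Call $v\in I$ \emph{good} if $v^-\in Y$, and \emph{bad} otherwise. Let $L$ be the set of predecessors of the bad vertices. By these definitions and Lemma~\ref{lem:posa}(a),
\begin{equation}\label{eq:disj}
X^-,\quad Y\cup\{y\}\quad\text{and}\quad L\quad\text{are pairwise disjoint subsets of $V(P)$.}
\end{equation}

The vertices of $I$ lie in distinct gaps, and the predecessor of each lies in $X$ or in the same gap. So the cycle of Lemma~\ref{lem:posa}(b) misses at most one vertex of $L$. It also contains $Y\cup\{y\}$ and all but at most one vertex of $X^-$. Therefore
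\[
2t+\sigma\ge (t-1)+(t+1)+(|L|-1),
\]
that is, $|L|\le\sigma+1$. By~\eqref{eq:t} we have $|I|\ge\sigma+2$, so there is a good vertex.

For every good vertex $v$, the cycle $xPv^-yPv^+x$ has vertex set $V(P)\setminus\{v\}$. Hence $|P|=k$, this cycle is longest, and $V(H)\subseteq V(P)\setminus\{v\}$. Now~\eqref{eq:disj} gives $|L|\le k-(2t+1)=\sigma$, so at least $t-2-\sigma$ vertices are good. Consequently
\[
|H|\le k-(t-2-\sigma)=t+3+2\sigma,
\]
contrary to Claim~\ref{cl:H}(a).
\end{proof}

\begin{claim}\label{cl:gear}
$G$ contains a gear.
\end{claim}

\begin{proof}
Let $C$ be a longest cycle that misses a vertex of $H$. A \emph{tail} is a path that starts on $C$, has no other vertex on $C$, and ends in $V(H)\setminus V(C)$. Let $Q=wz_1\dots z_r$ be any longest tail. All neighbors of $z_r$ in $H$ lie on $C$ or on $Q$. Let $p$ be the number of neighbors of $z_r$ on $C-w$.

If $p=0$, then $z_r$ has at least $t$ neighbors on $Q$, and Lemma~\ref{lem:ear} gives a $V(C)$-ear with at least $t$ inner vertices. Both arcs of $C$ between the ends of this ear then have at least $t$ inner vertices. So $|C|\ge2t+2\ge k$, a contradiction.

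Thus $p\ge1$. These $p$ neighbors and $w$ cut $C$ into $p+1$ arcs. As $C$ is longest, the two arcs at $w$ have length at least $r+1$, and the others have length at least $2$. Hence $2(r+p)\le|C|\le2t+1$, and so $t\le d_H(z_r)\le r+p\le t$. Equality holds throughout, which shows that
\begin{equation}\label{eq:tail}
\parbox{0.82\textwidth}{the last vertex of a longest tail has degree $t$ in $H$, is adjacent in $H$ to all other vertices of the tail, and has exactly $t+1-r$ neighbors on $C$.}
\end{equation}

In particular, each $z_i$ lies in $H$ and ends the longest tail $wz_1\dots z_{i-1}z_rz_{r-1}\dots z_i$. By~\eqref{eq:tail}, $W=\{z_1,\dots,z_r\}$ is a clique of vertices of degree $t$ in $H$. So $r\le2$ by Claim~\ref{cl:H}(c). Any vertex of $C$ with a neighbor in $W$ starts a longest tail through $W$. By~\eqref{eq:tail} again, the vertices of $W$ have the same set $A$ of neighbors on $C$, and $|A|=t+1-r$.

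Moreover, $W$ is a component of $G-V(C)$. Indeed, suppose that $z\in W$ has a neighbor $u\notin V(C)\cup W$. A shortest path in $G-z$ from $u$ to $V(C)\cup(W\setminus\{z\})$ extends to a tail containing $u$ and all of $W$, and this tail is longer than $Q$.

Since $C$ is longest, every segment has at least $r$ vertices, so
\[
(r+1)(t+1-r)\le|C|\le2t+\sigma.
\]
For $r=1$ this gives (G1). For $r=2$ it forces $t=4$, $\sigma=1$ and $|C|=9$, which gives (G2).
\end{proof}

Claim~\ref{cl:gear} and Lemma~\ref{lem:gear} complete the proof of Theorem~\ref{thm:main}. \qed

\end{document}
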